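\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Intersecting subsets of finite permutation groups of Lie type}
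\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite transitive permutation group of degree $n$ with point stabiliser $H$. A subset of $G$ is intersecting if any two of its elements agree at some point. Li, Pantangi, Song and Xie conjectured that intersecting subsets of quasiprimitive groups have size $O(|H|\sqrt{n})$. We prove this for all almost simple quasiprimitive groups of Lie type of bounded rank. In fact, we obtain the stronger bound $O(|H|n_p)$, where $n_p$ is the $p$-part of $n$ and $p$ is the defining characteristic. With no restriction on the rank, we prove the bound $|H|n^{1/2+o(1)}$ for all quasiprimitive groups whose socle is a power of a simple group $G_0$ of Lie type, as $|G_0|\to\infty$. The exponent $1/2$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G\leqs\mathrm{Sym}(\Omega)$ be a transitive group of finite degree $n$, and let $H$ be the stabiliser of a point. A subset $S$ of $G$ is \emph{intersecting} if $xy^{-1}$ has a fixed point for all $x,y\in S$. The cosets of $H$ are examples, and the Erd\H{o}s--Ko--Rado problem for $G$ asks how much larger an intersecting subset can be.

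\begin{definition}
The \emph{intersection density} of $G$ is
\[
\iota(G):=\max\{|S|/|H| : S\subseteq G\text{ is intersecting}\}.
\]
\end{definition}

Meagher, Spiga and Tiep \cite{MST} proved that $\iota(G)=1$ if $G$ is $2$-transitive. The same holds for several other particular actions. These include the actions of $S_m$ on $t$-tuples and on $t$-subsets \cite{EFP,E}, and of $\GL_m(q)$ on $t$-dimensional subspaces \cite{ES}, when $m$ is large compared with $t$. On the other hand, $\iota(G)$ is unbounded even for primitive groups.

The known general upper bounds come from cliques in the derangement graph. For example, $\iota(G)\leqs n/3$ if $n\geqs3$ \cite{MRS}, and $\iota(G)\leqs n/4$ if $n>30$ \cite{CGS}. Recall that $G$ is \emph{quasiprimitive} if all its non-trivial normal subgroups are transitive, as is the case when $G$ is primitive. For these groups, a theorem of Fusari, Previtali and Spiga \cite{FPS} gives $\iota(G)=o(n)$. Much more is expected to be true.

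\begin{conj}[Li, Pantangi, Song and Xie \cite{LPSX}]\label{conj}
There is an absolute constant $C$ such that $\iota(G)\leqs C\sqrt n$ for every quasiprimitive group $G$ of degree $n$.
\end{conj}

The conjecture is proved for the Suzuki groups in \cite{LPSX}. The special case in which $G$ is primitive and $S$ is a subgroup (a \emph{fixer}) is Conjecture 1 of Huang, Li and Xie \cite{HLX}, who settle that case when the socle is $\mathrm{PSL}_2(q)$ or a sporadic group. Arguments based on subgroup structure give no control over arbitrary subsets.

Our main theorem establishes the exponent predicted by Conjecture \ref{conj} for all groups of Lie type.

\begin{theorem}\label{thm:main}
For each $\eps>0$ there is a constant $c(\eps)$ with the following property. Suppose $G$ is a quasiprimitive group of degree $n$ with socle $G_0^v$, where $v\geqs1$ and $G_0$ is a simple group of Lie type with $|G_0|\geqs c(\eps)$. Then
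\[
\iota(G)\leqs n^{1/2+\eps}.
\]
\end{theorem}

For almost simple groups of bounded rank we prove the conjecture itself. It follows from a bound that depends only on the $p$-part of the degree.

\begin{theorem}\label{thm:bounded}
For each $r$ there is a constant $C(r)$ with the following property. Suppose $G$ is an almost simple quasiprimitive group of degree $n$ whose socle is a group of Lie type of rank $r$ in characteristic $p$. Then
\begin{itemize}
\item[{\rm (i)}] $\iota(G)\leqs C(r)\,n_p$;
\item[{\rm (ii)}] $\iota(G)\leqs C(r)\sqrt n$.
\end{itemize}
\end{theorem}

In particular, Conjecture \ref{conj} holds for the almost simple groups of exceptional Lie type. Part (i) also shows that the action on the cosets of any parabolic subgroup has intersection density bounded in terms of the rank.

The exponents in both theorems are optimal. If $q$ is even, $G=\SL_2(q)$ and $H=D_{2(q-1)}$, then $n=q(q+1)/2$ and $\iota(G)=q/2$ by \cite[Lemma 3.1]{LPSX}. Here $\iota(G)=n_2\sim\sqrt{n/2}$.

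We also obtain a power saving with no condition on the order of the socle.

\begin{corol}\label{cor:power}
There is an absolute constant $\delta>0$ such that $\iota(G)\leqs n^{1-\delta}$ for every quasiprimitive group $G$ of degree $n$ whose socle is not a direct power of an alternating group.
\end{corol}

We do not prove Conjecture \ref{conj} in full. Alternating socles are not treated here, and we do not remove $\eps$ from Theorem \ref{thm:main} when the rank or $v$ is unbounded.

The proofs run as follows. By a form of the Delsarte--Hoffman bound, it suffices to find a class function that equals $1$ on $H$ and involves only characters of large degree, with small coefficients. We build it by Deligne--Lusztig induction from functions on the maximal tori. The main new ingredient is a way of combining a partition of unity on each torus with a function on the Weyl group (Lemma \ref{l:xi}). The latter function equals $1$ on the tori whose orders essentially divide $|H|$, and it produces only characters of degree about $|G:H|_{p'}$, after allowing for the size of the coefficients. The construction applies to every subgroup $H$. A list of maximal subgroups is needed only in Section \ref{ss:small}, for subgroups of very small index in classical groups. There we use elements with one long cycle, an idea that goes back at least to \cite{EFP,E,ES}.

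Theorem \ref{thm:bounded} is proved in Section \ref{s:bounded}, and classical groups of large rank are studied in Section \ref{s:classical}. We deduce Theorem \ref{thm:main} and Corollary \ref{cor:power} in Section \ref{s:main}.

\subsection*{Notation}
If $\pi$ is a prime or a set of primes, then $a_\pi$ is the $\pi$-part of an integer or group element $a$. We write $\Phi_d$ for the $d$-th cyclotomic polynomial, $\varphi$ for Euler's function and $S^jV$ for the $j$-th symmetric power of $V$. The rank of a group of Lie type is the rank of the ambient algebraic group.

\section{Preliminaries}\label{s:pre}

\subsection{First observations}

Let $G$ be any finite group and let $H\leqs G$. We call $S\subseteq G$ \emph{$H$-intersecting} if $xy^{-1}$ is conjugate to an element of $H$ for all $x,y\in S$. Let $\iota(G,H)$ be the maximum of $|S|/|H|$ over all such subsets.

\begin{lem}\label{l:red}
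The following statements hold.
\begin{itemize}
\item[{\rm (i)}] If $L\leqs G$ and $G=LH$, then $\iota(G,H)\leqs\iota(L,L\cap H)$.
\item[{\rm (ii)}] If $H\leqs L\leqs G$, then $\iota(L,H)\leqs\iota(G,H)$.
\item[{\rm (iii)}] If $Z\leqs H$ is normal in $G$, then $\iota(G/Z,H/Z)\leqs\iota(G,H)$.
\item[{\rm (iv)}] If $\iota(G,K)\leqs|G:K|^\beta$ for all $K\leqs G$, then $\iota(G^v,K)\leqs|G^v:K|^\beta$ for all $K\leqs G^v$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), let $S$ be $H$-intersecting. Some coset $Lg$ contains at least $|S|/|G:L|$ elements of $S$, and $Sg^{-1}\cap L$ is $(L\cap H)$-intersecting in $L$ because $L$ is transitive on the cosets of $H$. Parts (ii) and (iii) are clear.

For (iv), let $K_i$ be the set of $i$-th coordinates of those elements of $K$ whose first $i-1$ coordinates are trivial, so $|K|=\prod_i|K_i|$. If the first $i-1$ coordinates of an element of a $K$-intersecting set are prescribed, then the possible $i$-th coordinates form a $K_i$-intersecting set. Hence $\iota(G^v,K)\leqs\prod_i\iota(G,K_i)$.
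\end{proof}

The next lemma is a version of the Delsarte--Hoffman bound (compare \cite[Chapter 2]{GoM}).

\begin{lem}\label{l:LP}
Let $\Theta$ be a class function on $G$ that equals $1$ on $H$, and let $S$ be $H$-intersecting. Then
\[
\frac{|S|}{|G|}\leqs\max_{\chi\in\mathrm{Irr}(G)}\frac{|\langle\Theta,\chi\rangle|}{\chi(1)}.
\]
\end{lem}

\begin{proof}
Put $a_\chi=|S|^{-2}\sum_{x,y\in S}\chi(xy^{-1})$. Then $a_\chi=\tr(AA^*)\geqs0$, where $A$ is the average over $S$ of a unitary representation affording $\chi$. We have $\sum_\chi\langle\Theta,\chi\rangle a_\chi=1$ by hypothesis, and the regular character gives $\sum_\chi\chi(1)a_\chi=|G|/|S|$.
\end{proof}

\subsection{Finite linear groups}

The following theorem is due to Larsen and Pink \cite[Theorem 0.2]{LP}. The estimate for the index is due to Collins \cite{Co}.

\begin{thm}\label{t:LP}
Every finite subgroup $H$ of $\GL_m(\Fp)$ has normal subgroups $H_3\leqs H_2\leqs H_1$ such that $|H:H_1|\leqs(m+1)^{O(m)}$, the group $H_1/H_2$ is a direct product of simple groups of Lie type in characteristic $p$, the group $H_2/H_3$ is an abelian $p'$-group, and $H_3$ is a $p$-group.
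\end{thm}

\begin{lem}\label{l:linear}
Let $H$ be a finite subgroup of $\GL_m(\Fp)$. There are positive integers $b$ and $e$, bounded in terms of $m$, and soluble $p'$-subgroups $Y_1,\dots,Y_b$ of $H$ such that
\begin{itemize}
\item[{\rm (i)}] if $g\in H$ is a $p'$-element, then $g^e$ is conjugate to an element of some $Y_i$;
\item[{\rm (ii)}] $|H|_{p'}^2\leqs(m+1)^{O(m)}|H||Y_1|$.
\end{itemize}
\end{lem}

\begin{proof}
Write $H_1/H_2=X_1\times\dots\times X_a$, where $X_i$ is simple of rank $r_i$. Each $X_i$ involves $A_{\lfloor r_i/2\rfloor}$, and its order is divisible by $6$ or $10$. So for some prime $\ell\in\{2,3,5\}\setminus\{p\}$, the group $H$ has an elementary abelian $\ell$-section whose rank is at least a constant multiple of $\sum r_i$. A finite $\ell$-subgroup of $\GL_m(\Fp)$ is monomial, so it can be generated by $2m$ elements. Thus $\sum r_i=O(m)$.

By a torus of $X_i$ we mean its intersection with a maximal torus of the corresponding finite adjoint group. The tori contain all the $p'$-elements of $X_i$, and they form boundedly many conjugacy classes. The order formulae give $|X_i|_{p'}\leqs 2^{O(r_i)}|X_i|_p|T_i|$ for each torus $T_i$.

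For each choice of classes of tori, the preimage of $T_1\times\dots\times T_a$ in $H_1$ is soluble, and we take one of its Hall $p'$-subgroups. Let these be $Y_1,\dots,Y_b$. Then (i) holds with $e=|H:H_1|$ by Hall's theorem. Since $|Y_1|=|H_2/H_3|\prod|T_i|$, we have $|H|_{p'}\leqs(m+1)^{O(m)}|H|_p|Y_1|$, which is (ii).
\end{proof}

\section{Class functions on groups of Lie type}\label{s:DL}

We refer to \cite{Ca,DL,GM} for Deligne--Lusztig theory. Let $\bG$ be a simple algebraic group or a general linear group over $\Fp$, let $F$ be a Steinberg endomorphism, and put $G=\bG^F$. Fix an $F$-stable maximal torus $\bT$ of dimension $r$, with character group $X$, root system $\Sigma$ and Weyl group $W$. Put $V=X\otimes\mathbb R$ and $N=|\Sigma|/2$.

The map $F$ acts on $V$ as $q\sigma$, where $\sigma$ has finite order, $q>1$ and $q^2\in\mathbb Z$. We have $|G|_p=q^N$, and $|G|_{p'}$ is within a factor $2^{O(r)}$ of $q^{N+r}$.

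Let $\cW=W\sigma$. For $w\in\cW$, let $T_w\leqs\bT$ be the group of fixed points of the endomorphism inducing $qw$ on $X$. Then $|T_w|=\det(q-w)$, and $T_w$ is $\bG$-conjugate to a maximal torus of $G$. As usual, we identify the group $\mathrm{Irr}(T_w)$ with the group $T_w^*$ of fixed points of $qw$ on the dual torus $\bT^*=X\otimes\Fp^\times$.

Let $R_w(\theta)$ be the Deligne--Lusztig character corresponding to $\theta\in T_w^*$, and extend $R_w$ linearly to all functions on $T_w$. We have
\begin{equation}\label{e:orth}
\langle R_w(\theta),R_{w'}(\theta')\rangle=|\{y\in W:ywy^{-1}=w',\ y\theta=\theta'\}|.
\end{equation}
In particular, $|\langle R_w(\theta),\chi\rangle|\leqs|W|^{1/2}$ for all $\chi\in\mathrm{Irr}(G)$. Moreover, $R_w(\theta)$ and $R_{w'}(\theta')$ have no common constituent unless $\theta$ and $\theta'$ are $W$-conjugate.

Given $H\leqs G$, let $Z_w$ be the set of elements of $T_w$ that are $\bG$-conjugate to an element of $H$.

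\begin{lem}\label{l:one}
For each $w\in\cW$, let $f_w$ be a function on $T_w$ that equals $1$ on $Z_w$. Then
\begin{equation}\label{e:Theta}
\Theta=\frac1{|W|}\sum_{w\in\cW}R_w(f_w)
\end{equation}
equals $1$ on $H$.
\end{lem}

\begin{proof}
Let $g\in H$, and note that the semisimple part of $g$ lies in $H$. By the character formula \cite[Theorem 7.2.8]{Ca}, the value $R_w(f_w)(g)$ depends only on the restriction of $f_w$ to $Z_w$. So we may replace each $f_w$ by the constant function $1$. Then \eqref{e:Theta} is the trivial character \cite[Corollary 7.6.5]{Ca}.
\end{proof}

For $\theta\in\bT^*$, put $\Sigma_\theta=\{\alpha\in\Sigma:\alpha^\vee(\theta)=1\}$, let $W_\theta$ be its Weyl group, and put $N_\theta=|\Sigma_\theta|/2$. We call $\theta$ \emph{good} if its stabiliser in $W$ is $W_\theta$. Equivalently, its centraliser in the dual group is connected. If $\bG$ is adjoint, then every $\theta$ is good \cite[Theorem 5.13]{DL}. For good $\theta$, the set $\cW_\theta=\{w\in\cW:\theta\in T_w^*\}$ is empty or a coset of $W_\theta$.

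\begin{definition}
Let $\theta$ be good, with $\cW_\theta\ne\emptyset$. A function on $\cW_\theta$ has \emph{level at most $k$} if its average under conjugation by $W_\theta$ is a linear combination of functions
\[
w\mapsto\det(w)\,\tr(w,E),
\]
where $E$ is a complex representation of $\langle\cW_\theta\rangle$ and each irreducible $W_\theta$-constituent of $E$ occurs in $S^jV$ for some $j\leqs k$.
\end{definition}

The coinvariant algebra of $W_\theta$ affords the regular representation and has top degree $N_\theta$. Hence every function on $\cW_\theta$ has level at most $N_\theta$.

\begin{lem}\label{l:degree}
Suppose $\theta$ is good and $\nu$ has level at most $k$. Then every irreducible constituent $\chi$ of $\sum_{w\in\cW_\theta}\nu(w)R_w(\theta)$ satisfies $\chi(1)\geqs2^{-O(r)}q^{N-k}$. If $\theta=1$, then $\chi(1)\geqs2^{-O(\sqrt r)}q^{N-k}$. The implied constants are absolute.
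\end{lem}

\begin{proof}
Averaging $\nu$ under conjugation does not change the sum. So we may assume $\nu(w)=\det(w)\tr(w,E)$, with $E$ irreducible and as in the definition. We may also assume $E$ is irreducible on $W_\theta$, since otherwise $\nu=0$.

Let $\mathbf C$ be the centraliser of $\theta$ in the dual group, and let $C$ be the corresponding finite group. Lusztig's Jordan decomposition \cite[Section 2.6]{GM} sends $\chi$ to a unipotent character $\psi$ of $C$ with $\chi(1)=\psi(1)|G|_{p'}/|C|_{p'}$. It preserves multiplicities in Deligne--Lusztig characters, up to a sign independent of $w$. Thus $\psi$ occurs in the almost character attached to $E\otimes\det$.

By Lusztig's classification (\cite[Chapter 4]{Lu}, \cite[Section 4.2]{GM}), $\psi$ belongs to the family of $E\otimes\det$, and its degree polynomial has degree $A=N_\theta-a_E$. Here Lusztig's invariant $a_E$ is at most $b_E$, the least $j$ such that $E$ occurs in $S^jV$. Therefore $A\geqs N_\theta-k$.

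It remains to compare $\psi(1)$ with $q^A$. For a simple factor of exceptional type there are only finitely many degree polynomials. For a classical group $K$ of rank $\rho$ over $\mathbb F_{q_1}$, the hook formula \cite[Sections 4.3 and 4.4]{GM} gives each unipotent degree in the form
\[
2^{-c}q_1^a\,|K|_{p'}\Big/\prod_h(q_1^h\pm1).
\]
Here $c=O(\sqrt\rho)$, and $h$ runs over the lengths of the hooks and cohooks of a partition or symbol. There are $O(\sqrt\rho)$ hooks and cohooks of any given length, since the defect and the Frobenius ranks of the partitions involved are $O(\sqrt\rho)$. So $\prod_h(1+q_1^{-h})\leqs2^{O(\sqrt\rho)}$.

Each simple factor of rank $\rho$ therefore loses a factor of at most $2^{O(\sqrt\rho)}$. This proves the claim for $\theta=1$. In general $\psi(1)\geqs2^{-O(r)}q^A$, and $|G|_{p'}/|C|_{p'}\geqs2^{-O(r)}q^{N-N_\theta}$.
\end{proof}

We now construct functions of low level that equal $1$ on prescribed elements of $\cW$.

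\begin{lem}\label{l:xi}
Let $U$ be a subspace of $V$, and let $P\in\mathbb R[x]$ be monic of degree $\dim U+k$, where $k\geqs0$. If $w\in\cW$ stabilises $U$, let $\xi(w)$ be the coefficient of $x^k$ in the power series $P(x)/\det(x-w|_U)$.
\begin{itemize}
\item[{\rm (i)}] If $\det(x-w|_U)$ divides $P$, then $\xi(w)=1$.
\item[{\rm (ii)}] We have $\xi(w)=\det(w|_U)\sum_{j\leqs k}c_j\,\tr(w,S^jU)$, with each $c_j$ independent of $w$.
\item[{\rm (iii)}] If $\theta$ is good, $\Sigma_\theta\subseteq U$ and $\cW_\theta$ stabilises $U$, then $\xi$ has level at most $k$ on $\cW_\theta$.
\end{itemize}
\end{lem}

\begin{proof}
In (i) the series is a monic polynomial of degree $k$. Since $w$ is real and of finite order,
\[
\frac1{\det(x-w|_U)}=(-1)^{\dim U}\det(w|_U)\sum_{j\geqs0}\tr(w,S^jU)x^j,
\]
which gives (ii). In (iii) the group $W_\theta$ acts trivially on $V/U$, so $\det(w|_U)/\det(w)$ is constant on $\cW_\theta$.
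\end{proof}

\section{Proof of Theorem \ref{thm:bounded}}\label{s:bounded}

We keep the notation of Section \ref{s:DL}, with $\bG$ simple and adjoint. Let $H$ be any subgroup of $G=\bG^F$, and let $S\subseteq G$ be $H$-intersecting. In this section, ``bounded'' means bounded in terms of $r$, and $a\ll b$ means that $a/b$ is bounded.

\subsection{Subgroups of the dual torus}

\begin{lem}\label{l:toral}
Every $p'$-subgroup $Y$ of $G$ has a subgroup of bounded index that lies in an $F$-stable maximal torus. In particular, $|Y|\ll q^r$.
\end{lem}

\begin{proof}
By Theorem \ref{t:LP}, applied in the adjoint representation, we may assume $Y$ is abelian. Suppose $Y$ lies in an $F$-stable connected reductive subgroup $\mathbf L$ of rank $r$, starting with $\mathbf L=\bG$. If $Y\leqs Z(\mathbf L)$, we are done. Otherwise, choose $y\in Y\setminus Z(\mathbf L)$, and replace $\mathbf L$ by $C_{\mathbf L}(y)^\circ$ and $Y$ by its intersection with this group. The dimension decreases, and the new group $Y$ has index at most $|W|$ in the old one.
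\end{proof}

\begin{lem}\label{l:B}
There are finite subgroups $B_1,\dots,B_u$ of $\bT^*$, with $u$ bounded, and a positive integer $h\ll|H|_{p'}$, with the following properties.
\begin{itemize}
\item[{\rm (i)}] For each $w\in\cW$ and $t\in Z_w$, there is an $i$ such that $B_i\leqs T_w^*$, the index $|T_w^*:B_i|$ divides $h$, and $\theta(t)=1$ for all $\theta\in B_i$.
\item[{\rm (ii)}] For all $i$ and all $\alpha\in\Sigma$, the group $\alpha^\vee(B_i)$ is trivial or has order greater than $K:=2^{u+1}|\Sigma|$.
\end{itemize}
\end{lem}

\begin{proof}
Elements of $\bT$ that are $\bG$-conjugate are $W$-conjugate. So Lemmas \ref{l:linear}(i) and \ref{l:toral} give a bounded integer $e$ and boundedly many subgroups $Y\leqs\bT$, each of order dividing $|H|_{p'}$, such that every $t\in Z_w$ has $t^e$ in one of them. Hence $Z_w$ is covered by the groups $\{t\in T_w:t^e\in Y\}$, whose orders divide $e^r|H|_{p'}$. Let $B_1,\dots,B_u$ be their annihilators in $T_w^*$, as $w$ and $Y$ vary. Then (i) holds with $h=e^r|H|_{p'}$.

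If $1<|\alpha^\vee(B_i)|\leqs K$, replace $B_i$ by its subgroup of $(K!)$-th powers and multiply $h$ by $(K!)^r$. This preserves (i) and makes $\alpha^\vee(B_i)$ trivial. After at most $u|\Sigma|$ such steps, (ii) holds.
\end{proof}

For $I\subseteq\{1,\dots,u\}$, put
\[
B_I=\prod_{i\in I}B_i\leqs\bT^*,\quad \Sigma_I=\{\alpha\in\Sigma:\alpha^\vee(B_I)=1\},\quad \cW_I=\{w\in\cW:B_I\leqs T_w^*\}.
\]
Let $W_I$ be the Weyl group of $\Sigma_I$ and let $V_I$ be its span.

Given $\theta_i\in B_i$ for each $i$, write $\theta_I=\prod_{i\in I}\theta_i$. We say that $(\theta_1,\dots,\theta_u)$ is \emph{generic} if $\Sigma_{\theta_I}=\Sigma_I$ for all $I$. If the $\theta_i$ are independent and uniform, then $\theta_I$ is uniform on $B_I$. By Lemma \ref{l:B}(ii), the tuple fails to be generic with probability at most $2^u|\Sigma|/K=1/2$. So for a uniformly random generic tuple,
\begin{equation}\label{e:prob}
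\mathbb P(\theta_I=\theta)\leqs2/|B_I|\quad\text{for all }\theta\in\bT^*.
\end{equation}

Suppose $\cW_I\ne\emptyset$ and the tuple is generic. Then $\cW_I$ is contained in $\cW_{\theta_I}$, which is a coset of $W_I$. Since $W_I$ fixes $B_I$ pointwise, it follows that
\begin{equation}\label{e:coset}
\cW_I=\cW_{\theta_I}.
\end{equation}
The elements of this coset normalise $W_I$, so they stabilise $V_I$.

\subsection{Functions on the Weyl group}

Call $w\in\cW_I$ \emph{$I$-admissible} if $|T_w^*:B_I|$ divides $h$. If there is no such element, put $\xi_I=0$. Otherwise, let $P_I\in\mathbb R[x]$ be the monic least common multiple of the polynomials $\Delta_w(x)=\det(x-w|_{V_I})$ with $w$ $I$-admissible. Put $k_I=\deg P_I-\dim V_I$, and let $\xi_I$ be the function on $\cW_I$ obtained from $V_I$ and $P_I$ in Lemma \ref{l:xi}.

Thus $\xi_I(w)=1$ whenever $w$ is $I$-admissible. There are boundedly many possibilities for $\xi_I$, so its values are bounded.

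\begin{lem}\label{l:k}
If there is an $I$-admissible element, then $q^{k_I+r}\ll h|B_I|$.
\end{lem}

\begin{proof}
Since $W_I$ acts trivially on $V/V_I$, the number $a=\det(q-w|_{V/V_I})/|B_I|$ does not depend on $w\in\cW_I$. We have $|T_w^*:B_I|=a\Delta_w(q)$. Moreover, $\Delta_w(q)=|\det((qw-1)|_{V_I})|$ is an integer, because $qw$ preserves the lattice $X\cap V_I$. Hence $h/a$ is a positive integer divisible by $\Delta_w(q)$ for every $I$-admissible $w$.

The polynomials $P_I/\Delta_w$ have no common root. So $\sum_wA_wP_I/\Delta_w=c$ for some bounded positive integer $c$ and some polynomials $A_w$ whose coefficients are algebraic integers. Evaluating at $q$ shows that $ch/(aP_I(q))$ is a non-zero algebraic integer, so one of its conjugates has modulus at least $1$. The roots of $P_I$ are roots of unity and the conjugates of $q$ lie in $\{\pm q\}$. Therefore
\[
ch/a\geqs(q-1)^{\deg P_I}\gg q^{k_I+\dim V_I}.
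\]
Finally, $a\gg q^{r-\dim V_I}/|B_I|$.
\end{proof}

\begin{prop}\label{p:bounded}
We have $|S|\ll|G|_p|H|_{p'}$.
\end{prop}

\begin{proof}
Fix a generic tuple. For $w\in\cW$, put $I(w)=\{i:B_i\leqs T_w^*\}$ and define
\[
f_w=\sum_{I\subseteq I(w)}\xi_I(w)\prod_{i\in I}\theta_i\prod_{i\in I(w)\setminus I}(1-\theta_i).
\]
Let $t\in Z_w$ and choose $i$ as in Lemma \ref{l:B}(i). Since $\theta_i(t)=1$, only the sets $I$ containing $i$ contribute to $f_w(t)$. For each of them $w$ is $I$-admissible, so $\xi_I(w)=1$. Thus
\[
f_w(t)=\prod_{j\in I(w)}\bigl(\theta_j(t)+(1-\theta_j(t))\bigr)=1.
\]
By Lemma \ref{l:one}, the class function \eqref{e:Theta} equals $1$ on $H$. Expanding the products, we get
\[
\Theta=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\Theta_{I,J},\qquad \Theta_{I,J}=\frac1{|W|}\sum_{w\in\cW_J}\xi_I(w)R_w(\theta_J).
\]

Consider a term with $\xi_I\ne0$ and $\cW_J\ne\emptyset$. We have $\Sigma_J\subseteq V_I$ and $\cW_J\subseteq\cW_I$. By \eqref{e:coset} and Lemma \ref{l:xi}(iii), the function $\xi_I$ has level at most $k_I$ on $\cW_{\theta_J}$. So Lemma \ref{l:degree} shows that every constituent $\chi$ of $\Theta_{I,J}$ has $\chi(1)\gg q^{N-k_I}$.

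Now average over all generic tuples, and denote averages by bars. A given $\chi$ occurs in some $R_w(\theta)$ for at most $|W|$ elements $\theta$, and its multiplicity is bounded. Hence \eqref{e:prob} gives $|\langle\overline\Theta_{I,J},\chi\rangle|\ll|B_J|^{-1}\leqs|B_I|^{-1}$. By Lemma \ref{l:k},
\[
\frac{|\langle\overline\Theta_{I,J},\chi\rangle|}{\chi(1)}\ll\frac{q^{k_I-N}}{|B_I|}\ll\frac h{q^{N+r}}\ll\frac{|H|_{p'}}{|G|_{p'}}
\]
for all $\chi\in\mathrm{Irr}(G)$. There are boundedly many pairs $(I,J)$, and $\overline\Theta$ equals $1$ on $H$. The result follows from Lemma \ref{l:LP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
The socle $G_0$ is transitive, so by Lemma \ref{l:red}(i) it suffices to bound $\iota(G_0,H)$ for a subgroup $H$ of index $n$ in $G_0$. Embed $G_0$ in the adjoint group $G=\bG^F$, where it has index at most $r+1$. By Lemma \ref{l:red}(ii) and Proposition \ref{p:bounded},
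\[
\iota(G_0,H)\ll|G|_p|H|_{p'}/|H|=|G:H|_p\ll n_p,
\]
which is (i). Lemmas \ref{l:linear}(ii) and \ref{l:toral} give $|H|_{p'}^2\ll q^r|H|$. Since $q^r|G|_p^2\ll|G_0|$, we obtain $|G|_p|H|_{p'}\ll\sqrt{|G_0||H|}$, and (ii) follows.
\end{proof}

\section{Classical groups}\label{s:classical}

The constants in Section \ref{s:bounded} grow too quickly to be of use in large rank, so we need a different partition of unity. In this section $G$ is one of $\GL_m(q)$, $\mathrm{GU}_m(q)$, $\Sp_m(q)$ and $\SO^\tau_m(q)$. The last of these denotes the group of fixed points in the connected orthogonal group, with $q$ odd if $m$ is odd. We assume $m$ is large. All estimates are uniform in $q$ and $H$.

We have $r=m$ in the first two cases, and $r=\lfloor m/2\rfloor$ otherwise. Identify $X$ with $\mathbb Z^r$ in the standard way. Then the eigenvalues of $t=(t_1,\dots,t_r)\in\bT$ on the natural module are the $t_i$, together with the $t_i^{-1}$ and possibly $1$ in the last two cases.

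The elements of $\cW$ are signed permutations, with $\cW=-S_r$ for unitary groups. A signed cycle $c$ of length $\ell$ and sign $\eta=\pm1$ has characteristic polynomial $x^\ell-\eta$. We have $T_w=\prod_cT_c$, where $c$ runs over the cycles of $w$, and $T_c$ is cyclic of order $q^\ell-\eta$. Any one coordinate in $c$ embeds $T_c$ in $\Fp^\times$. The group $T_w^*$ decomposes in the same way.

Every $\theta\in\bT^*$ of odd order is good. Indeed, its stabiliser in $W$ is the direct product of the Weyl group on the coordinates where $\theta_i=1$ and some symmetric groups, generated by reflections, on the other coordinates.

\subsection{A general bound}

\begin{prop}\label{p:general}
If $H\leqs G$ and $S\subseteq G$ is $H$-intersecting, then $|S|\leqs|G|_p|H|_{p'}\,q^{o(r^2)}$ as $r\to\infty$.
\end{prop}

\begin{proof}
Fix $0<\delta<1$ and assume $r$ is sufficiently large in terms of $\delta$. We prove the bound with $O(\delta r^2)$ in place of $o(r^2)$, where the implied constant is absolute.

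\medskip
\noindent\emph{Step 1. The polynomial $P$.}
\medskip

Call an integer $d$ \emph{large} if $\delta r\leqs d\leqs2r$. For such $d$, let $\pi_d$ be the set of primes modulo which $q$ has order $d$, and put $z_d=(q^d-1)_{\pi_d}$. It is well known that $\Phi_d(q)/z_d$ is an integer dividing $d$, so $z_d\geqs q^{\varphi(d)}/4d$.

The primes in $\pi_d$ exceed $d$, and $d>2r/d$. So for $\ell\leqs r$ the $\pi_d$-part of $q^\ell-\eta$ is $z_d$ if $\Phi_d$ divides $x^\ell-\eta$, and is $1$ otherwise. Similarly, the order formulae give $|G|_{\pi_d}\leqs z_d^{2/\delta}$.

Let $j_d$ be the largest integer with $z_d^{j_d-\delta}\leqs|H|_{\pi_d}$, so that $0\leqs j_d\leqs3/\delta$. Put
\[
P=\prod_{d<\delta r}\Phi_d^{\lfloor2r/d\rfloor}\prod_{d\text{ large}}\Phi_d^{j_d},\qquad k=\deg P.
\]
Then $k\geqs r$. For large $d$ we have $j_d\varphi(d)\leqs\log_q|H|_{\pi_d}+\delta d+j_d\log_2(4d)$. Since the sets $\pi_d$ are disjoint,
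\begin{equation}\label{e:k}
k\leqs\log_q|H|_{p'}+O(\delta r^2).
\end{equation}

\medskip
\noindent\emph{Step 2. A choice of eigenvalues.}
\medskip

For any set of primes $\pi$, a finite group $K$ has at most $|K|_\pi$ classes of $\pi$-elements. To see this, take $\ell\in\pi$. There are at most $|K|_\ell$ classes of $\ell$-elements by Sylow's theorem, and we apply induction on $|\pi|$ to their centralisers.

Let $d$ be large. It follows that the number of $(j_d+1)$-tuples whose entries are all eigenvalues of a single $\pi_d$-element of $H$ is at most
\[
m^{j_d+1}|H|_{\pi_d}<m^{j_d+1}z_d^{j_d+1-\delta}.
\]
Choose $z_d$-th roots of unity $y_{d,1},\dots,y_{d,r}\in\Fp$ independently and uniformly at random. Since $(rm)^{j_d+1}z_d^{-\delta}<1$, there is a choice with the following property, and we fix one.
\begin{equation}\label{e:y}
\text{A $\pi_d$-element of $H$ has $y_{d,i}$ as an eigenvalue for at most $j_d$ indices $i$.}
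\end{equation}

\medskip
\noindent\emph{Step 3. The class function.}
\medskip

For a signed cycle $c$, let $i(c)$ be its least coordinate, and let $D(c)$ be the set of large $d$ such that $\Phi_d$ divides its characteristic polynomial. Put $z_c=\prod_{d\in D(c)}z_d$. Define a function $e_c$ on $T_c$ by
\[
e_c(t)=\begin{cases}z_c&\text{if $(t_{i(c)})_{\pi_d}=y_{d,i(c)}$ for all $d\in D(c)$,}\\0&\text{otherwise.}\end{cases}
\]
Then $g_c:=1-e_c$ is a linear combination, with coefficients of modulus $1$, of the non-trivial characters of $T_c$ whose order divides $z_c$.

For a set $I$ of disjoint signed cycles, let $\cW_I$ be the set of $w\in\cW$ having every member of $I$ as a cycle. Let $V_I$ be the span of the coordinates that do not occur in $I$. Let $\xi_I$ be the function on $\cW_I$ obtained from $V_I$ and $P$ in Lemma \ref{l:xi}. Writing $I(w)$ for the set of cycles of $w$, define
\[
f_w=\sum_{I\subseteq I(w)}\xi_I(w)\prod_{c\in I}g_c\prod_{c\in I(w)\setminus I}(1-g_c).
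\]

Let $t\in Z_w$, and suppose $e_c(t)\ne0$ for all $c\in I(w)\setminus I$. If $d$ is large, then \eqref{e:y} shows that at most $j_d$ of these cycles have $d\in D(c)$. For any $d$, a cycle whose characteristic polynomial is divisible by $\Phi_d$ has length at least $d/2$. Therefore $\det(x-w|_{V_I})$ divides $P$, and $\xi_I(w)=1$.

It follows that $f_w(t)=1$, so the class function \eqref{e:Theta} equals $1$ on $H$. Expanding, we have
\begin{equation}\label{e:expand}
\Theta=\frac1{|W|}\sum_{I\subseteq J}(-1)^{|J\setminus I|}\sum_{w\in\cW_J}\xi_I(w)R_w\Bigl(\prod_{c\in J}g_c\Bigr).
\end{equation}

\medskip
\noindent\emph{Step 4. The degrees of the constituents.}
\medskip

Fix $I\subseteq J$ with $\cW_J\neq\emptyset$. The expansion of $\prod_{c\in J}g_c$ in terms of elements of $\bT^*$ does not depend on $w\in\cW_J$. Let $\theta$ occur in it. Then $\theta$ has odd order, and $\theta_i\ne1$ precisely when $i$ occurs in $J$.

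Each $\theta_i\ne1$ has an orbit of length at least $\delta r$ under the $q$-th power map, and this map preserves the multiset $\{\theta_i^{\pm1}\}$ of size $2r$. So each non-trivial entry of the multiset has multiplicity at most $2/\delta$. Hence $W_\theta=W_0\times W_1$, where $W_0$ acts on $V_J$, and $W_1$ acts on $V_J^\perp$ and has at most $2r/\delta$ reflections. Both subspaces are stabilised by $\cW_\theta$.

Let $\nu$ be the function on $\cW_\theta$ that equals $\xi_I$ on $\cW_J$ and is zero elsewhere. All elements of $\cW_J$ act in the same way on $V_J^\perp$. So by Lemma \ref{l:xi}(ii), $\nu$ is the product of a function of the form
\[
\det(w|_{V_J})\sum_{j\leqs k}c_j'\,\tr(w,S^jV_J)
\]
and the indicator function of $\cW_J$. The second factor depends only on $w|_{V_J^\perp}$, and every irreducible representation of $W_1$ occurs in $S^j(V_J^\perp)$ for some $j\leqs2r/\delta$. Thus $\nu$ has level at most $k+2r/\delta$. By \eqref{e:expand} and Lemma \ref{l:degree}, every constituent of $\Theta$ has degree at least $q^{N-k-o(r^2)}$.

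\medskip
\noindent\emph{Step 5. The coefficients.}
\medskip

Up to sign, $\Phi_d$ is a product of factors $(1-x^a)^{\pm1}$, with at most one for each divisor $a$ of $d$. So $P/\det(x-w|_{V_I})$ is, up to sign, a product of $b=O_\delta(r\log^2r)$ such factors. Its coefficients are dominated by those of $(1-x)^{-b}$, whence $|\xi_I(w)|\leqs(k+1)^b=2^{o(r^2)}$.

The coefficients of $f_w$ in the basis $\mathrm{Irr}(T_w)$ have absolute sum at most $2^r|T_w|\max_I|\xi_I(w)|$. Using \eqref{e:orth}, we deduce that $|\langle\Theta,\chi\rangle|\leqs q^{o(r^2)}$ for all $\chi$. Now Lemma \ref{l:LP} gives $|S|\leqs|G|q^{k-N+o(r^2)}=q^{N+k+o(r^2)}$, and we conclude by \eqref{e:k}.
\end{proof}

\subsection{Subgroups of small index}\label{ss:small}

The error term in Proposition \ref{p:general} is too large when the index of $H$ is small. To treat this case, let $L=[G,G]$ be the quasisimple classical group, so $|G:L|\leqs q+1$, and let $M$ be its natural module.

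We use the following consequence of theorems of Aschbacher \cite{A} and Liebeck \cite{Li} (see also \cite{KL}). For large $m$, a maximal subgroup of $L$ of index at most $|L|^{1/3}$ is either reducible, or is $\mathrm O_m^\pm(q)<\Sp_m(q)$ with $q$ even. A reducible maximal subgroup is the stabiliser of a subspace that is totally singular, non-degenerate, or a non-singular point (any subspace, in the linear case). If this subspace has dimension or codimension $a\leqs m/2$, then the index is at least $q^{am/5}$.

\begin{lem}\label{l:small}
Suppose $H<L$ has index $n\leqs q^{m^2/100}$. Then $M$ has an $H$-composition factor $U$ of dimension $m-j$, where $q^{jm}\leqs n^{14}$, with the following property. The group induced by $H$ on $U$ has a normal quasisimple classical subgroup $L_0$ with natural module $U$. Moreover, $L_0$ is linear or unitary if $L$ is, and is symplectic or orthogonal otherwise.
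\end{lem}

\begin{proof}
Let $K$ be a maximal subgroup of $L$ containing $H$. By the facts above, $K$ has a composition factor $M_1$ on $M$ of dimension at least $m-2a$, on which it induces a group with a normal quasisimple classical subgroup $L_1$ of the stated type. Here we take $a=0$ if $K=\mathrm O^\pm_m(q)$. Let $H_1$ be the intersection of $L_1$ with the group induced by $H$. Then $|L:H|\geqs|L:K||L_1:H_1|$.

Repeat this with $(L_1,H_1)$, and continue until $H_i=L_i$. As long as the dimensions are at least $3m/4$, the numbers $a$ that arise satisfy $(3m/20)\sum a\leqs\log_qn$. So the total loss $j$ in dimension satisfies $jm\leqs14\log_qn$, and the dimensions never fall below $3m/4$.

We obtain a subnormal subgroup of $H$ inducing $L_0:=L_i$ on a composition factor of dimension greater than $m/2$. By Clifford's theorem, this is the restriction of an $H$-composition factor $U$. Now $L_0$ is an absolutely irreducible component of the group induced by $H$ on $U$. Distinct components commute, so $L_0$ is normal.
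\end{proof}

\begin{prop}\label{p:small}
For each $\eps>0$ there is a $\delta>0$ such that, for all large $m$, every subgroup $H<L$ of index $n\leqs q^{\delta m^2}$ satisfies $\iota(L,H)\leqs n^{1/2+\eps}$.
\end{prop}

\begin{proof}
Take $\delta$ small and apply Lemma \ref{l:small}, so $j\leqs14\delta m$. Put $r_0=\dim U$ in the linear and unitary cases, and $r_0=\lfloor\dim U/2\rfloor$ otherwise. Let $s=r-r_0=O(\delta r)$. We define a set of \emph{forbidden} signed cycles and an integer $\gamma$ as follows.
\begin{itemize}
\item[(a)] Suppose $L$ is symplectic or of odd dimension and orthogonal, and $L_0=\Omega^\tau_{2r_0}(q)$. The forbidden cycles are those of length $\ell=r_0$ and sign $-\tau$. Put $\gamma=(2s+1)r_0$.
\item[(b)] In all other cases $s\geqs1$, since $H\ne L$. The forbidden cycles are all those of length $\ell=r_0+1$. Put $\gamma=sr_0$ in the linear and unitary cases, and $\gamma=2sr_0$ otherwise.
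\end{itemize}
If $N_0$ is the number of positive roots of $L_0$, then $N-N_0\leqs\gamma r/r_0$ in each case. Since $n\leqs|L|/|L_0|$ and $\gamma\geqs r_0$, we get
\begin{equation}\label{e:n}
\log_qn\leqs2(N-N_0)+s+O(1)\leqs(2+O(\delta))\gamma.
\end{equation}

Let $c$ be a forbidden cycle. Put $d=\ell$ or $2\ell$, according as its sign is $+1$ or $-1$. By Zsigmondy's theorem there is a prime $\pi$ modulo which $q$ has order $d$. Choose a character $\theta_c$ of $T_c$ of order $\pi$.

We claim that $\theta_c(t)=1$ whenever $c$ is a cycle of $w$ and $t\in Z_w$. Suppose not. Then all coordinates of $t_\pi$ in $c$ are different from $1$, and $t_\pi$ is $\bG$-conjugate to some $g\in H$. Since $d>2j$, the element $g$ is trivial on the composition factors of $M$ other than $U$. On $U$ it induces an element of $L_0$, because $\pi$ does not divide the index of $L_0$ in its normaliser in $\GL(U)$.

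In case (b), $g$ has more than $\dim U$ non-trivial eigenvalues, which is impossible. In case (a), $g|_U\in\Omega_{2r_0}^\tau(q)$ has the same eigenvalues as an element of $T_c\leqs\SO^{-\tau}_{2r_0}(q)$. This is also impossible, since the characteristic polynomial of a semisimple isometry without eigenvalues $\pm1$ determines the type of the quadratic space \cite{Wa}. The claim follows.

As $\ell>r/2$, each $w\in\cW$ has at most one forbidden cycle. If it has one, say $c$, put $\nu(w)=2\ell$ in case (a) and $\nu(w)=\ell$ in case (b), and put $f_w=1-\nu(w)(1-\theta_c)$. Otherwise put $\nu(w)=0$ and $f_w=1$. By Lemma \ref{l:one}, the function $\Theta_1+\Theta_2$ equals $1$ on $H$, where
\[
\Theta_1=\frac1{|W|}\sum_w(1-\nu(w))R_w(1),\qquad\Theta_2=\frac1{|W|}\sum_{\nu(w)\ne0}\nu(w)R_w(\theta_c).
\]
We have $N_{\theta_c}\leqs s^2+r$. So \eqref{e:orth} and Lemma \ref{l:degree} give
\[
|\langle\Theta_2,\chi\rangle|/\chi(1)\leqs q^{-N+s^2+O(r\log r)}\leqs q^{-\gamma}
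\]
for all $\chi\in\mathrm{Irr}(G)$.

Next we show that $1-\nu$ has level at most $N-\gamma$. The formulae for fake degrees \cite[Section 11.4]{Ca} give the following values of $N-b_{E\otimes\det}$.
\begin{itemize}
\item If $E$ is inflated from the representation of $S_r$ labelled by $\lambda$, the value is $\frac12(r^2-\sum\lambda_i^2)$ in type $A$, and $r^2-\sum\lambda_i^2$ in types $B$, $C$ and $D$.
\item If $E$ is labelled by the bipartition $(\lambda,\mu)$ in type $B$ or $C$, the value is $r^2-\sum\lambda_i^2-\sum\mu_i^2+|\mu|$.
\end{itemize}

Let $\nu_0(w)$ be $\ell$ times the number of $\ell$-cycles of $w$. By the Murnaghan--Nakayama rule, $\nu_0=\sum\pm\chi^\lambda$, where $\lambda$ runs over the partitions obtained from $(r-\ell)$ by adding a rim hook of length $\ell$. The trivial character has coefficient $1$, and all the other terms have $\lambda_1\leqs\ell-1$. For these,
\[
r^2-\sum\lambda_i^2\geqs2(\ell-1)(r-\ell+1).
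\]
In case (b) we have $\nu=\nu_0$ and the right-hand side is $2sr_0$, as required.

In case (a) the right-hand side is $2(r_0-1)(s+1)\geqs\gamma$. Here $\nu=\nu_0-\tau\nu_1$, where $\nu_1(w)$ is $\nu_0(w)$ multiplied by the sign of the $\ell$-cycle. The function $\nu_1$ is a signed sum of the characters labelled by $((s),\mu)$, with $\mu$ a hook of size $r_0$. For these the value above is at least $r^2-s^2-r_0^2+r_0=\gamma$. So $1-\nu$ has level at most $N-\gamma$ in both cases.

By \eqref{e:orth} we have $\langle\Theta_1,\Theta_1\rangle\leqs2r$. Lemma \ref{l:degree} now gives $|\langle\Theta_1,\chi\rangle|/\chi(1)\leqs q^{-\gamma+O(\sqrt r)}$. By Lemmas \ref{l:red}(ii) and \ref{l:LP}, together with \eqref{e:n},
\[
\iota(L,H)\leqs(q+1)n\,q^{-\gamma+O(\sqrt r)}\leqs n^{1/2+O(\delta)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
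The socle is transitive. So by parts (i) and (iv) of Lemma \ref{l:red}, it suffices to prove that $\iota(G_0,H)\leqs n^{1/2+\eps}$ for every proper subgroup $H$ of index $n$ in $G_0$.

First suppose $G_0$ is classical, of dimension $m$ sufficiently large in terms of $\eps$. By Lemma \ref{l:red}(iii), we may replace $G_0$ by the quasisimple group $L$ and $H$ by its preimage. Take $\delta$ as in Proposition \ref{p:small}. By that proposition we may assume $n>q^{\delta m^2}$.

A soluble $p'$-subgroup of $\GL_m(q^2)$ is completely reducible, so it has order at most $q^{9m/2}$ by the P\'alfy--Wolf theorem \cite{P,Wo}. Hence Lemma \ref{l:linear}(ii) gives $|H|_{p'}^2\leqs|H|q^{o(m^2)}$. By Proposition \ref{p:general}, every $H$-intersecting subset $S$ of $L$ satisfies
\[
|S|\leqs q^{N+o(m^2)}|H|_{p'}\leqs q^{o(m^2)}\sqrt{|L||H|}\leqs|H|n^{1/2+\eps}.
\]

In all remaining cases the rank of $G_0$ is bounded in terms of $\eps$, and Theorem \ref{thm:bounded}(ii) gives $\iota(G_0,H)\leqs C\sqrt n$ with $C$ depending only on $\eps$. Since $n!\geqs|G_0|$, we have $C\leqs n^\eps$ once $|G_0|$ is large enough.
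\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
If the socle is abelian, then it is regular and $\iota(G)=1$ by Lemma \ref{l:red}(i). Otherwise it is a power of a non-abelian simple group $G_0$. By the classification of the finite simple groups and Theorem \ref{thm:main} with $\eps=1/4$, only finitely many $G_0$ remain to be considered.

If $K<G_0$, then some element of $G_0$ lies in no conjugate of $K$, so $\iota(G_0,K)<|G_0:K|$. Thus there is a $\delta$ with $0<\delta\leqs1/4$ such that $\iota(G_0,K)\leqs|G_0:K|^{1-\delta}$ for all the remaining $G_0$ and all $K\leqs G_0$. Parts (i) and (iv) of Lemma \ref{l:red} complete the proof.
\end{proof}

\end{document}
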